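# Which dcpos are determined by their Scott-closed sets? Continuity, squares and infinite products

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dcpo is $C_\sigma$-unique if its lattice of Scott-closed sets determines it among all dcpos. Chen and He characterized this property by a condition on all sub-dcpos. We prove that for core-compact meet-continuous semilattices, and for first-countable meet-continuous complete lattices, it is equivalent to continuity. In particular, a locally compact sober dcpo need not be $C_\sigma$-unique, which answers a question of Chen and He. We replace their sufficient condition for products by a necessary and sufficient one, valid for arbitrary factors. We also show that one of their two closure conditions is redundant for dcpos isomorphic to their square, but not in general. As a by-product we obtain a core-compact dcpo that is not locally compact.

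## 1. Introduction

Topological terms applied to a dcpo refer to its Scott topology. Write $\sigma(D)$ and $\Gamma(D)$ for the lattices of open and closed sets. A dcpo $D$ is *$C_\sigma$-unique* if $\Gamma(D)\cong\Gamma(Q)$ implies $D\cong Q$ for every dcpo $Q$.

### Previous results

Ho, Goubault-Larrecq, Jung and Xi [7] showed that not every dcpo is $C_\sigma$-unique. Continuous and quasicontinuous dcpos are $C_\sigma$-unique [12]. So are *locally quasicontinuous* dcpos, those whose principal ideals are quasicontinuous, and this class is closed under finite products [11].

Let $\mathcal R_2$ be the reflective hull of the two-element chain in the category of dcpos. It contains all sober dcpos and is closed under products and Scott-continuous retracts [5]. For a sub-dcpo $P\subseteq D$, consider the following conditions.

* **(SD)** $P$ is *Skula-dense*: $P\cap N\cap{\downarrow}y\ne\varnothing$ whenever $y\in N\in\sigma(D)$.
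* **(SC)** Every member of $\Gamma(P)$ is the trace on $P$ of a member of $\Gamma(D)$.

Call $P$ *equable* if both hold. Equivalently, restriction $\Gamma(D)\to\Gamma(P)$ is an isomorphism [1, Theorem 3.2]. The best general result so far builds on [5].

**Chen–He criterion** [1, Theorem 3.7]. *A dcpo is $C_\sigma$-unique if and only if it belongs to $\mathcal R_2$ and has no proper equable sub-dcpo.*

Call a dcpo *grounded* if every element lies above a minimal element. Chen and He proved that every product of grounded, locally quasicontinuous dcpos is $C_\sigma$-unique [1, Theorem 4.6]. They constructed a $C_\sigma$-unique dcpo $K$ such that $K\times(0,1]$ is sober but not $C_\sigma$-unique, and a sober countable frame that is not $C_\sigma$-unique. They asked whether every locally compact sober dcpo is $C_\sigma$-unique (Question 7.1), and which conditions make a product of $C_\sigma$-unique dcpos $C_\sigma$-unique (Question 7.2).

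### New results

A *meet-continuous semilattice* is a dcpo with binary meets that distribute over directed suprema. Every frame is one. A dcpo $D$ is *core-compact* if $\sigma(D)$ is a continuous lattice; this follows from local compactness. Our main theorem removes both $\mathcal R_2$ and the quantifier over sub-dcpos from the criterion.

**Theorem A.** *Let $D$ be a meet-continuous semilattice. Suppose that either*

* *(a) $D$ is core-compact, or*
* *(b) $D$ is first-countable, and every nonempty subset with a lower bound has an infimum.*

*Then $D$ is $C_\sigma$-unique if and only if it is continuous.*

Some topological hypothesis is needed, since the dcpo $K$ of [1] is a non-continuous meet-continuous semilattice. The next two theorems concern arbitrary dcpos.

**Theorem B.** *A product of nonempty dcpos is $C_\sigma$-unique if and only if every finite subproduct is $C_\sigma$-unique and all but finitely many factors are grounded.*

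*In particular, a product of nonempty locally quasicontinuous dcpos is $C_\sigma$-unique if and only if all but finitely many factors are grounded.*

This settles Question 7.2 for locally quasicontinuous factors, and reduces it in general to finite products. For example, $(0,1]^{\mathbb N}$ and $(\mathbb N^{\mathrm{op}})^{\mathbb N}$ are not $C_\sigma$-unique.

**Theorem C.**

1. *If $D_1$ and $D_2$ both have proper Skula-dense sub-dcpos, then $D_1\times D_2$ is not $C_\sigma$-unique.*
2. *All finite powers of a dcpo $D$ are $C_\sigma$-unique if and only if $D\in\mathcal R_2$ and no finite power has a proper Skula-dense sub-dcpo. In particular, (SC) can be deleted from the Chen–He criterion when $D\cong D\times D$.*
3. *It cannot be deleted in general. There is a countable sober $C_\sigma$-unique dcpo $T$ with a proper Skula-dense sub-dcpo. Its square is sober and not $C_\sigma$-unique.*

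Theorem A has the following consequences.

**Corollary D.**

1. *There is a second-countable, locally compact, sober frame that is not $C_\sigma$-unique.*
2. *The Lebesgue measure algebra of $[0,1]$ is not $C_\sigma$-unique.*
3. *There is a second-countable, core-compact, meet-continuous dcpo that is neither sober nor locally compact.*

Part 1 answers Question 7.1 negatively. Part 3 answers Jia's question, recorded in [4], whether a core-compact dcpo can fail to be locally compact. For comparison, core-compact meet-continuous L-dcpos are sober [10], and so are second-countable locally compact dcpos [6]. A locally compact non-sober dcpo has been announced in [13].

We work in ZFC. We use without comment that a finite union of sub-dcpos is a sub-dcpo, and that a subset of a binary product of dcpos is closed if and only if all its sections are closed.

## 2. Proof of Theorem C

**Lemma 2.1.** *If $A_i\subseteq D_i$ are Skula-dense sub-dcpos for $i=1,2$, then*
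$$P=(A_1\times D_2)\cup(D_1\times A_2)$$
*is an equable sub-dcpo of $D_1\times D_2$.*

*Proof.* The set $P$ is a union of two sub-dcpos. It is Skula-dense, because $(u,v)$ lies in the closure of $(A_1\cap{\downarrow}u)\times\{v\}$.

Let $C\in\Gamma(P)$, and put
$$H=\{(u,v):(A_1\cap{\downarrow}u)\times(A_2\cap{\downarrow}v)\subseteq C\}.$$
For $a\in A_1$, the section $C_a=\{v:(a,v)\in C\}$ is closed in $D_2$, since $\{a\}\times D_2\subseteq P$. By Skula-density, $A_2\cap{\downarrow}v\subseteq C_a$ if and only if $v\in C_a$. The section of $H$ at $u\in D_1$ is therefore
$$\bigcap\{C_a:a\in A_1\cap{\downarrow}u\}.$$
This set is closed. If $u\in A_1$, it equals $C_u$, because $C$ is a lower set of $P$. The same argument applies in the other variable. Hence $H$ is closed and $H\cap P=C$. ∎

If both $A_i$ are proper, so is $P$. This proves part 1.

For the forward implication in part 2, apply part 1 to $D^{2n}=D^n\times D^n$. The converse follows from the Chen–He criterion, since $\mathcal R_2$ is closed under products.

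**Proof of part 3.** Let $T$ have a point $x_s$ for each finite word $s$ over $\mathbb N$, and a point $p_s$ for each nonempty word. The order is generated by
$$x_{sn}<x_{s(n+1)},\qquad x_{sn}<p_{sn}<x_s\qquad(n\in\mathbb N).$$
Thus $x_\varnothing$ is the top, and
$${\uparrow}p_{sn}=\{p_{sn}\}\cup{\uparrow}x_s,\qquad {\uparrow}x_{sn}=\{x_{sm},p_{sm}:m\ge n\}\cup{\uparrow}x_s .$$

Let $E$ be a directed set without a greatest element, and take $e\in E$ with a shortest word. Then $E\cap{\uparrow}e$ contains no point $p_t$, since such a point would be maximal in $E$. So $E\cap{\uparrow}e$ is an infinite subset of some chain $\{x_{sn}:n\in\mathbb N\}$, and its supremum is $x_s$. Hence $T$ is a dcpo. A lower set is closed exactly when it contains $x_s$ whenever it contains all the $x_{sn}$.

The points $p_s$ form a proper sub-dcpo. It is Skula-dense, since every open set containing $x_s$ contains some $x_{sn}$, and hence contains $p_{sn}\le x_s$.

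*Sobriety.* Let $C$ be closed and let $M$ be a set of maximal elements of $C$. Suppose that all $x_{sn}$ lie in ${\downarrow}M$. Then $x_s\in C$, so no $x_{sm}$ or $p_{sm}$ is in $M$. A member of $M$ above $x_{s0}$ is therefore above $x_s$. Thus ${\downarrow}M$ is closed. Every point of $C$ lies below a maximal one, so an irreducible $C$ has exactly one maximal element and is principal.

For posets with only countably many ideals, the Scott topology of a binary product is the product topology [9]. Hence $T\times T$ is also sober.

*Uniqueness.* Let $P\subseteq T$ be equable. Since ${\downarrow}p_s\setminus\{p_s\}={\downarrow}x_s$ is closed, (SD) gives $p_s\in P$ for all nonempty $s$.

Suppose that $x_t\notin P$, where $t=s(n+1)$. Let $T_t$ be the lower set of points whose word properly extends $t$. The only directed supremum that can leave $T_t$ is $x_t$, so $P\cap T_t\in\Gamma(P)$. The closure of $P\cap T_t$ in $T$ contains every $p_{tm}$, hence $x_t$, and hence $p_{sn0}\le x_{sn}\le x_t$. But $p_{sn0}\in P\setminus T_t$, contradicting (SC).

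So $P$ contains every $x_{s(n+1)}$, and therefore every $x_s$. Thus $P=T$, and $T$ is $C_\sigma$-unique. By part 1, $T\times T$ is not. ∎

## 3. Proof of Theorem B

**Lemma 3.1.** *If $D_1\times D_2$ is $C_\sigma$-unique and $D_2\ne\varnothing$, then $D_1$ is $C_\sigma$-unique.*

*Proof.* As a retract of the product, $D_1$ belongs to $\mathcal R_2$. Let $P\subseteq D_1$ be equable. Taking sections identifies $\sigma(D_1\times D_2)$ with the poset of Scott-continuous maps $D_2\to\sigma(D_1)$, and similarly for $P\times D_2$. Restriction to $P\times D_2$ becomes composition with the isomorphism $\sigma(D_1)\to\sigma(P)$. So $P\times D_2$ is equable, which forces $P=D_1$. ∎

**Lemma 3.2.** *If none of the dcpos $D_n$, $n\in\mathbb N$, is grounded, then $D=\prod_nD_n$ has a proper Skula-dense sub-dcpo.*

*Proof.* Write $z\le_k v$ if $z_n\le v_n$ for all $n\ge k$. Let $W$ be the nonempty lower set of those $y\in D$ for which no $y_n$ lies above a minimal element.

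For $y\in W$ and $k\in\mathbb N$, let $\kappa(y,k)$ be the least size of a set $Z\subseteq D$ such that every $v\le y$ satisfies $z\le_kv$ for some $z\in Z$. This cardinal is infinite: the $k$th coordinates of a finite such $Z$ would include a minimal element below $y_k$.

Choose $(x,k_0)$ minimizing $\kappa=\kappa(x,k_0)$, and let $B$ be a witnessing set. By discarding useless members and changing the coordinates below $k_0$, we may assume that $B\subseteq{\downarrow}x$.

*Claim. If $c\le x$ and $Z\subseteq D$ has size less than $\kappa$, there is $w\le c$ such that $z\not\le_kw$ for all $z\in Z$ and all $k$.*

Put $v^0=c$. Since $|Z|<\kappa(v^k,k)$, there is $v^{k+1}\le v^k$ with $z\not\le_kv^{k+1}$ for all $z\in Z$. We may keep the coordinates below $k$ unchanged at this step. Each coordinate is then eventually constant, and the coordinatewise limit $w$ proves the claim.

Enumerate $B\times\{k:k\ge k_0\}$ as $(c^\alpha,k^\alpha)_{\alpha<\kappa}$. Recursively choose $w^\alpha\le c^\alpha$ by the claim, with $Z=\{x\}\cup\{w^\beta:\beta<\alpha\}$. Put
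$$Y_\alpha=\{y\le x:y_n=w^\alpha_n\text{ for all }n\ge k^\alpha\},\qquad P=(D\setminus{\downarrow}x)\cup\bigcup_{\alpha<\kappa}Y_\alpha .$$
Each $Y_\alpha$ is a sub-dcpo, and $x\notin P$. If $\beta<\alpha$, no point of $Y_\beta$ is below a point of $Y_\alpha$.

Let $E\subseteq P$ be directed. If $\bigvee E\not\le x$, then $\bigvee E\in P$. Otherwise take the least $\alpha$ such that $Y_\alpha$ contains some $e\in E$. Then $E\cap{\uparrow}e\subseteq Y_\alpha$, so $\bigvee E\in Y_\alpha$. Thus $P$ is a sub-dcpo.

It suffices to check (SD) at points $y\le x$. Start with $u^{k_0-1}=y$. For $k\ge k_0$, given $u^{k-1}\le y$, choose $\alpha$ with $k^\alpha=k$ and $c^\alpha\le_{k_0}u^{k-1}$. Let $u^k$ agree with $y$ below $k$ and with $w^\alpha$ from $k$ on. Then $u^k\in P\cap{\downarrow}y$ and $u^k\le_ku^{k-1}$.

Define $s^k_n=y_n$ for $n<k$, and $s^k_n=u^n_n$ for $n\ge k$. The sequence $(s^k)_{k\ge k_0}$ increases to $y$, and $s^k\le u^k$. So every open neighbourhood of $y$ contains some $u^k$. ∎

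**Proof of Theorem B.** Suppose that $D=\prod_{i\in I}D_i$ is $C_\sigma$-unique. By Lemma 3.1, so is every subproduct. If infinitely many factors were not grounded, we could choose two disjoint countably infinite sets of them. By Lemma 3.2 and Theorem C(1), the subproduct over their union would not be $C_\sigma$-unique.

Conversely, suppose that the finite subproducts are $C_\sigma$-unique, and that $D_i$ is grounded for $i$ outside a finite set $H_0$. All factors lie in $\mathcal R_2$, so $D\in\mathcal R_2$. Let $P\subseteq D$ be equable and let $y\in D$. For $i\notin H_0$ choose a minimal $r_i\le y_i$. For finite $H\supseteq H_0$, the set
$$F_H=\prod_{i\in H}D_i\times\prod_{i\notin H}\{r_i\}$$
is closed in $D$. The isomorphism $\Gamma(D)\to\Gamma(P)$ matches the closed subsets of $F_H$ with those of $P\cap F_H$. So $P\cap F_H$ is equable in $F_H$, and hence $F_H\subseteq P$.

Let $y^H\in F_H$ agree with $y$ on $H$. These points form a directed subset of $P$ with supremum $y$. Thus $P=D$, and $D$ is $C_\sigma$-unique.

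The last assertion follows because finite products of locally quasicontinuous dcpos are $C_\sigma$-unique [11]. ∎

## 4. Deleting points from a non-continuous semilattice

A *row to $x$* is a nondecreasing sequence with supremum $x$. A point $b$ is *first-countable* if it has a countable neighbourhood base. For each such point, fix a decreasing base $(N_m(b))_{m\in\mathbb N}$ of open neighbourhoods. Then $\bigcap_mN_m(b)={\uparrow}b$. Consider two hypotheses.

* **(H1)** The first-countable points are Skula-dense.
* **(H2)** If a first-countable point $x$ lies in the closure of a lower set $A$, then $A$ contains a row to $x$.

Following [1], a sub-dcpo $P\subseteq D$ has *directed lifting* if, whenever $E\subseteq D$ is directed and $p\in P$ satisfies $p\le\bigvee E$, some directed subset of $P\cap{\downarrow}E$ has supremum $p$. Directed lifting implies (SC) [1, Proposition 3.4].

The idea of securing directed lifting by adjoining rows comes from the examples in [1], where spare coordinates keep the rows apart. Here we use a cardinal minimality argument instead, and we adjoin whole blocks of points at once.

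**Proposition 4.1.** *Let $D$ be a non-continuous meet-continuous semilattice satisfying (H1) and (H2). Then $D$ has a proper Skula-dense sub-dcpo with directed lifting.*

*Proof.* **Step 1: a cardinal.** For $x\in D$, let $I_x=\{b:x\in\operatorname{int}{\uparrow}b\}$. Its members are way below $x$. If $I_x$ meets every open neighbourhood of $x$, then it is directed and has supremum $x$. Since $D$ is not continuous, there are therefore an open set $U$ and a point $x\in U$ with $I_x\cap U=\varnothing$. This persists if $x$ is replaced by a smaller point of $U$. By (H1), we may assume that $x$ is first-countable.

Put $L=U\cap{\downarrow}x$. The set ${\uparrow}L=\{y:y\wedge x\in U\}$ is an open neighbourhood of $x$. So we can choose $B\subseteq L$ of least cardinality $\kappa$ such that
$$x\in V:=\operatorname{int}{\uparrow}B .$$

For each $b\in L$, (H2) gives a row to $x$ that misses ${\uparrow}b$. The termwise meet of finitely many rows to $x$ is a row to $x$, and every row to $x$ meets ${\uparrow}B$. Hence $\kappa$ is infinite. By minimality and (H2),

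$$\text{if }Z\subseteq L\text{ and }|Z|<\kappa,\text{ then some row to }x\text{ misses }{\uparrow}Z.\tag{1}$$

**Step 2: the construction.** A *task* is a pair $(c,k)\in B\times\mathbb N$ or a triple $(c,\beta,k)\in B\times\kappa\times\mathbb N$. There are $\kappa$ tasks. Assign one to each stage $\alpha<\kappa$, so that each task occurs at unboundedly many stages. If stage $\alpha$ receives a triple $(c,\beta,k)$ with $\beta\ge\alpha$, replace it by $(c,k)$.

At stage $\alpha$ we define a first-countable point $b_\alpha\in L$ and *blocks*
$$Y_{\alpha,m}=O_{\alpha,m}\cap{\uparrow}b_\alpha\cap{\downarrow}z_{\alpha,m}\qquad(m\in\mathbb N),$$
where $O_{\alpha,m}\subseteq V$ is open and

$$z_{\alpha,m}<x,\qquad b_\gamma\not\le z_{\alpha,m}\quad\text{for all }\gamma<\alpha.\tag{2}$$

By (1), choose a row $(t_m)$ to $x$ that misses ${\uparrow}(\{x\}\cup\{b_\gamma:\gamma<\alpha\})$. For every $y\le x$, the sequence $(y\wedge t_m)$ is a row to $y$. Let $c$ be the first entry of the current task. Passing to a subsequence, we may assume that $c\wedge t_0\in U$. There are now two cases.

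* For a task $(c,k)$, pass to a further subsequence with $t_0\in N_k(x)$. Put $O_{\alpha,m}=V$ and $z_{\alpha,m}=t_0$ for all $m$.
* For a task $(c,\beta,k)$, pass to a further subsequence with $b_\beta\wedge t_m\in N_m(b_\beta)$ for all $m$. Put
$$O_{\alpha,m}=O_{\beta,k}\cap N_m(b_\beta),\qquad z_{\alpha,m}=z_{\beta,k}\wedge t_m .$$

In both cases, use (H1) to choose a first-countable $b_\alpha\in U$ with $b_\alpha\le c\wedge t_0$. Condition (2) holds by the choice of the row.

Every block is a sub-dcpo contained in $G=V\cap{\downarrow}x$. Define
$$P=(D\setminus G)\cup\bigcup_{\alpha,m}Y_{\alpha,m}.$$
By (2), $x\notin P$.

**Step 3: $P$ is a sub-dcpo.** Let $E\subseteq P$ be directed with supremum $y$. We may assume that $y\in G$. Passing to the cofinal subset $E\cap V$, we may assume that $E\subseteq G$.

Let $\alpha$ be the least stage with a block that contains some $e\in E$. Since $e\ge b_\alpha$, condition (2) shows that $E'=E\cap{\uparrow}e$ misses all blocks of later stages. So $E'\subseteq\bigcup_mY_{\alpha,m}$.

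If finitely many of these blocks cover $E'$, then $y\in P$. Otherwise the task at stage $\alpha$ is a triple $(c,\beta,k)$, and $E'$ meets $Y_{\alpha,m}$ for infinitely many $m$. In that case
$$y\in O_{\beta,k}\cap\bigcap_mN_m(b_\beta)=O_{\beta,k}\cap{\uparrow}b_\beta .$$
All members of $E'$ lie below $z_{\beta,k}$, so $y\in Y_{\beta,k}\subseteq P$.

**Step 4: $P$ is Skula-dense.** Let $y\in N\in\sigma(D)$. We may assume that $y\in G$. Choose $c\in B$ with $c\le y$. Since $y\wedge x=y$, there is $k$ such that $y\wedge t\in N\cap V$ for all $t\in N_k(x)$. Take a stage $\alpha$ with task $(c,k)$, and let $(t_m)$ be its row. Then
$$y\wedge t_0\in N\cap V,\qquad b_\alpha\le c\wedge t_0\le y\wedge t_0\le t_0 .$$
So $y\wedge t_0\in Y_{\alpha,0}\cap N\cap{\downarrow}y$.

**Step 5: directed lifting.** Let $p\in P$ and $p\le\bigvee E$, with $E$ directed. Replacing $E$ by $\{p\wedge e:e\in E\}$, we may assume that $\bigvee E=p$. If $p\notin V$, then $E\subseteq P$. If $p\not\le x$, then $E\setminus{\downarrow}x$ is cofinal in $E$ and contained in $P$.

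In the remaining case, $p$ lies in a block $Y_{\beta,k}$. Since $E$ meets $V$, we may pass to a cofinal subset and assume that $E\subseteq{\uparrow}c$ for some $c\in B$. Take a stage $\alpha>\beta$ with task $(c,\beta,k)$, and let $(t_m)$ be its row. The set
$$E^*=\{e\wedge t_m:e\in E,\ m\in\mathbb N\}\subseteq{\downarrow}E$$
is directed with supremum $p\wedge x=p$. It suffices to show that $E^*\cap P$ is cofinal in $E^*$.

Given $e$ and $m$, choose $n\ge m$ with $p\wedge t_n\in O_{\beta,k}$. Since $p\wedge t_n\ge b_\beta\wedge t_n\in N_n(b_\beta)$, we have $p\wedge t_n\in O_{\alpha,n}$. By meet-continuity, some $e'\ge e$ in $E$ satisfies $e'\wedge t_n\in O_{\alpha,n}$. As $c\le e'\le p\le z_{\beta,k}$,
$$b_\alpha\le c\wedge t_0\le e'\wedge t_n\le z_{\beta,k}\wedge t_n=z_{\alpha,n}.$$
Thus $e\wedge t_m\le e'\wedge t_n\in Y_{\alpha,n}$. ∎

## 5. Proof of Theorem A

It remains to verify (H1) and (H2). The following observation holds in any space whose specialization order has separately continuous binary meets:

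$$\text{if }A\text{ is lower and }x\in\overline A,\text{ then every open }N\ni x\text{ meets }A\cap{\downarrow}x.\tag{3}$$

Indeed, $A$ meets the open neighbourhood $\{a:a\wedge x\in N\}$ of $x$.

**Lemma 5.1.** *Under hypothesis (b) of Theorem A, $D$ satisfies (H1) and (H2).*

*Proof.* (H1) is trivial. By first-countability, every directed set contains a row to its supremum. So $D$ has no strictly increasing $\omega_1$-sequence, and closedness of a lower set can be tested on rows.

Let $A$ be lower and $x\in\overline A$. By (3), choose $a_n\in A\cap{\downarrow}x\cap N_n(x)$. For infinite $I\subseteq\mathbb N$, put
$$\Lambda(I)=\{y:y\le a_n\text{ for all but finitely many }n\in I\}\subseteq A\cap{\downarrow}x .$$
Any two members of $\Lambda(I)$ lie below the infimum of a tail of $(a_n)_{n\in I}$, and this infimum belongs to $\Lambda(I)$. So $\Lambda(I)$ is empty or directed, and its closure $C(I)$ is empty or a principal ideal. If $J\setminus I$ is finite, then $C(I)\subseteq C(J)$.

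There is an infinite $I$ such that $C(J)=C(I)$ for all infinite $J\subseteq I$. Otherwise, taking infinite pseudo-intersections at countable limit stages, we could construct a strictly increasing sequence $(C(I_\xi))_{\xi<\omega_1}$, which is impossible. Fix such an $I$, and put
$$F=C(I)\cup\bigcup_{n\in I}{\downarrow}a_n .$$

We claim that every row $(y_k)$ in $F$ is contained in $C(I)$ or in a single ${\downarrow}a_n$ with $n\in I$. If not, each of these lower sets contains $y_k$ for only finitely many $k$. Then each $y_k$ lies below $a_n$ for infinitely many $n\in I$. Choose $n_0<n_1<\cdots$ in $I$ with $y_k\le a_{n_k}$, and let $J=\{n_k:k\in\mathbb N\}$. Every $y_k$ lies in $\Lambda(J)\subseteq C(I)$, a contradiction.

Hence $F$ is closed. It meets every $N_n(x)$, so $x\in F$. If $x\le a_n$ for some $n$, then $x\in A$ and the constant row works. Otherwise $x=\bigvee\Lambda(I)$, and $\Lambda(I)$ contains a row to $x$. ∎

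For hypothesis (a), we use the following standard facts [3, Sections II-1, II-4 and V-5].

* If $D$ is core-compact, the Scott topology of $D\times D$ is the product topology, and the sobrification of $D$ is locally compact.
* A sober space is a dcpo in its specialization order, and its open sets are Scott open.
* In a sober space, the intersection of a decreasing sequence of compact saturated sets is compact. Every open set containing the intersection contains a term of the sequence.

The triangular array and the directed set of first-countable points in the next proof parallel the proof of [6, Theorem 3.2].

**Lemma 5.2.** *Let $D$ be a core-compact meet-continuous semilattice, and let $X$ be its sobrification. Then $X$ carries the Scott topology of its specialization order, and it is a meet-continuous semilattice satisfying (H1) and (H2).*

*Proof.* The points of $X$ are the irreducible closed subsets of $D$, ordered by inclusion. Its open sets are $\Diamond N=\{F:F\cap N\ne\varnothing\}$ for $N\in\sigma(D)$. Until (iii) below, we use only this topology on $X$. For subsets of a semilattice, $A\wedge A'$ denotes $\{a\wedge a':a\in A,\ a'\in A'\}$.

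The meet of $D$ is jointly continuous. For $F,F'\in X$, the closed set $F\cap F'$ is the image of the irreducible set $F\times F'$ under this meet. So it is irreducible, and it is the meet of $F$ and $F'$ in $X$.

If $y\in F\cap F'\cap N$, choose an open $N'\ni y$ with $N'\wedge N'\subseteq N$. Then $F,F'\in\Diamond N'$ and $\Diamond N'\wedge\Diamond N'\subseteq\Diamond N$. So the meet of $X$ is jointly continuous. By local compactness,

$$\text{every point of an open }N\subseteq X\text{ has a compact saturated neighbourhood }Q\text{ with }Q\wedge Q\subseteq N.\tag{4}$$

Note that $Q\subseteq Q\wedge Q$. Call a sequence $(Q_j)$ of nonempty compact saturated sets a *nest* if $Q_{j+1}\wedge Q_{j+1}\subseteq\operatorname{int}Q_j$ for all $j$. Its intersection $Q$ is nonempty, compact and closed under meets. The closed sets ${\downarrow}q$, for $q\in Q$, have the finite intersection property on $Q$. Hence $Q={\uparrow}b$ for some $b$, and the sets $\operatorname{int}Q_j$ form a neighbourhood base at $b$.

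*(i) If $y\in\bigcap_jG_j$, where each $G_j$ is open, then $\bigcap_jG_j$ contains a first-countable point $b\le y$.*

Use (4) to choose a nest of neighbourhoods of $y$ with $Q_j\subseteq G_j$, and take the least point of its intersection. In particular, (H1) holds.

*(ii) Condition (H2) holds.*

Let $A$ be lower and let $x\in\overline A$ be first-countable. By recursion on $j$, we choose $a_j\in A\cap{\downarrow}x$ and compact saturated neighbourhoods $Q_{i,j}$ of the points $a_{i,j}=a_i\wedge\dots\wedge a_j$, for $i\le j$, such that
$$Q_{j,j}\subseteq N_j(x),\qquad Q_{i,j}\wedge Q_{i,j}\subseteq\operatorname{int}Q_{i,j-1}\ \ (i<j),\qquad Q_{i,j}\subseteq Q_{i-1,j}\ \ (i>0).$$
At step $j$, the set
$$\{a\in N_j(x):a_{i,j-1}\wedge a\in\operatorname{int}Q_{i,j-1}\text{ for all }i<j\}$$
is an open neighbourhood of $x$. Choose $a_j$ in it by (3). Then choose $Q_{0,j},\dots,Q_{j,j}$ in this order by (4). The third requirement can be met because $a_{i,j}\ge a_{i-1,j}\in\operatorname{int}Q_{i-1,j}$.

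For each $i$, the sequence $(Q_{i,j})_{j\ge i}$ is a nest. Write its intersection as ${\uparrow}r_i$. Then $r_i\le r_{i+1}$ and $r_i\in N_i(x)$. The closed set ${\downarrow}a_i$ meets every basic neighbourhood $\operatorname{int}Q_{i,j}$ of $r_i$, so $r_i\le a_i\le x$. Thus $(r_i)$ is a row to $x$ in $A$.

*(iii) Every Scott-closed set $A\subseteq X$ is closed.*

Let $y\in\overline A$, and let $E$ be the set of first-countable points below $y$. By (i), $E$ meets every neighbourhood of $y$. If $b,b'\in E$, then ${\uparrow}b\cap{\uparrow}b'$ is a countable intersection of open sets containing $y$. So (i) also shows that $E$ is directed, and hence $\bigvee E=y$. Each member of $E$ lies in $\overline A$, and therefore in $A$ by (ii). Thus $y\in A$.

So the topology of $X$ is its Scott topology. Continuity of the meet now gives meet-continuity. ∎

**Proof of Theorem A.** Continuous dcpos are $C_\sigma$-unique [12]. Conversely, let $D$ be $C_\sigma$-unique.

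In case (a), Lemma 5.2 gives $\Gamma(X)\cong\Gamma(D)$. So $D\cong X$, and $D$ satisfies (H1) and (H2). In case (b), it satisfies them by Lemma 5.1.

If $D$ were not continuous, Proposition 4.1 would give a proper equable sub-dcpo, contrary to the Chen–He criterion. ∎

## 6. Proof of Corollary D

We use a variant of Lawson's compact semilattice without small subsemilattices ([8]; see also [3, Section VI-4]). Its properties are classical, but we verify them for completeness.

For $n\ge1$, let $J_n$ be a set with $2^n$ elements. For $A\subseteq J_n$, put
$$\psi_n(A)=1-\tfrac1n\log_2\max(1,|J_n\setminus A|)\in[0,1].$$
This function is monotone, and $\psi_n(A\cap B)\ge\min(\psi_n(A),\psi_n(B))-1/n$. Let
$$S=\Big\{(t,(A_n))\in[0,1]\times\prod_{n\ge1}\mathcal P(J_n):t\le\psi_n(A_n)\text{ for all }n\Big\},$$
ordered coordinatewise.

**Lemma 6.1.** *$S$ is a non-continuous, meet-continuous complete lattice. Its Scott topology is second-countable and locally compact.*

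*Proof.* The set $S$ is closed under coordinatewise suprema, so it is a complete lattice. It is compact and metrizable in the topology $\tau$ induced by the usual topology of $[0,1]$ and the discrete topologies of the other factors.

The meet of $(t,(A_n))$ and $(s,(B_n))$ is
$$\Big(\min\big(t,\ s,\ \inf_n\psi_n(A_n\cap B_n)\big),\ (A_n\cap B_n)\Big).$$
Omitting the terms with $n\ge N$ changes the first coordinate by at most $1/N$. That coordinate is therefore a uniform limit of continuous functions, and the meet is jointly $\tau$-continuous. Directed sets $\tau$-converge to their suprema. So $S$ is meet-continuous, and $\tau$-open upper sets are Scott open.

Conversely, let $y$ lie in the $\tau$-closure of a Scott-closed set $C$. By continuity of the meet, we can recursively choose $y_j\in C$ so that $y\wedge y_i\wedge\dots\wedge y_j$ is at distance less than $1/i$ from $y$ whenever $1\le i\le j$. As $j\to\infty$, these points decrease and converge to some $r_i\le y_i$. The points $r_i\in C$ increase and converge to $y$, so $y\in C$. Thus the Scott-open sets are exactly the $\tau$-open upper sets.

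If $W$ is $\tau$-open, so is ${\uparrow}W=\bigcup_{w\in W}\{y:y\wedge w\in W\}$. Taking upper sets of the members of a countable $\tau$-base proves second-countability. Taking upper sets of compact $\tau$-neighbourhoods proves local compactness.

Finally, suppose that $(t,(A_n))$ is way below the top $(1,(J_n))$. Choose $i_n\in J_n$, with $i_n\in A_n$ whenever $A_n\ne\varnothing$. Let $z_k\in S$ have first coordinate $1$, and $n$th set $J_n$ for $n<k$ and $J_n\setminus\{i_n\}$ for $n\ge k$. Then $(z_k)$ is a row to the top. So $A_n=\varnothing$ for all large $n$, and $t\le\psi_n(\varnothing)=0$. Hence the top is not the supremum of the elements way below it. ∎

**Proof of part 1.** By (3), the lattice $\Gamma(S)$ is a frame. Chen, Kou and Lyu [2] proved that, for a core-compact dcpo $D$, the Scott topology of $\Gamma(D)$ is sober and locally compact, and equals the lower Vietoris topology. Since $S$ is second-countable, so is $\Gamma(S)$.

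The maps $y\mapsto{\downarrow}y$ and $C\mapsto\bigvee C$ exhibit $S$ as a Scott-continuous retract of $\Gamma(S)$. So $\Gamma(S)$ is not continuous. By Theorem A, it is not $C_\sigma$-unique. ∎

**Proof of part 2.** The measure algebra $(M,\mu)$ is a complete Boolean algebra, and $\mu$ preserves directed suprema. For $a\in M$, the sets $N_n=\{b:\mu(a\setminus b)<2^{-n}\}$ are therefore open.

Suppose that an open set $O\ni a$ contains none of them, and choose $b_n\in N_n\setminus O$. The elements $a\wedge\bigwedge_{k\ge n}b_k$ form a row to $a$ that misses $O$, which is impossible. So $M$ is first-countable.

A continuous complete Boolean algebra is atomic [3, Section I-4], whereas $M$ is atomless. By Theorem A(b), $M$ is not $C_\sigma$-unique. ∎

**Proof of part 3.** By Lemmas 6.1 and 5.1 and Proposition 4.1, $S$ has a proper equable sub-dcpo $P$ with directed lifting. Since $\sigma(P)\cong\sigma(S)$, the dcpo $P$ is core-compact and second-countable.

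Meet-continuity of a general dcpo means that $p\in\overline{{\downarrow}p\cap{\downarrow}E}$ whenever $E$ is directed and $p\le\bigvee E$ [3, Section III-2]. For $P$, this follows at once from directed lifting.

Take $x\in S\setminus P$. The set $P\cap{\downarrow}x$ is dense in ${\downarrow}x$. By (SC), it is therefore an irreducible closed subset of $P$. It has no greatest element, since by density such an element would equal $x$. Hence $P$ is not sober.

He and Zhang [6] proved that every second-countable locally compact dcpo is sober. So $P$ is not locally compact. ∎
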